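\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wv}[2]{\|#1\|_{(#2)}}

\title[$\F_p$-simplicial volume and the pigeonhole principle]
      {$\F_p$-simplicial volume\\ and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R19, 55N10}
\keywords{weightless simplicial volume, lifting of cycles}

\begin{document}

\begin{abstract}
  L\"oh proved that the $\F_p$-simplicial volume of an oriented closed
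  connected manifold agrees with its weightless rational simplicial
  volume for all but finitely many primes~$p$. We derive this theorem
  from a single application of the pigeonhole principle. Above an
  explicit threshold, the argument also identifies the exceptional primes.
\end{abstract}
\maketitle

\section{Introduction}

The simplicial volume of a manifold, introduced by Gromov~\cite{gromov},
records how efficiently the fundamental class can be written as a
combination of singular simplices. L\"oh~\cite{loeh} considered a variant
in which every simplex that occurs costs~$1$, whatever its coefficient.
This variant is available over finite fields:

\begin{defi}[weightless simplicial volume~\cite{loeh}]
  For an oriented closed connected manifold~$M$ and a commutative unital
  ring~$R$, the \emph{weightless simplicial volume}~$\wv MR$ is the least
  number of singular simplices in an $R$-fundamental cycle of~$M$.
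\end{defi}

\subsection{Comparison of coefficients}

The purpose of this note is to give a short proof of the following
comparison theorem.

\begin{thm}[L\"oh~{\cite[Theorem~1.2]{loeh}}]\label{thm:main}
  If $M$ is an oriented closed connected manifold, then
  \[ \wv M{\F_p} = \wv M\Q
  \]
  holds for all but finitely many primes~$p$.
\end{thm}

The inequality~``$\leq$'' comes from clearing denominators, and we keep
this step of the original proof. The difficulty lies in~``$\geq$'', because
optimal cycles for different primes may consist of unrelated singular
simplices. L\"oh encodes cycles by model complexes, finds a model that
occurs for infinitely many primes, and applies the Smith normal form to
an associated matrix. Kionke and L\"oh~\cite[Section~3.3]{kl} shortened
this argument: they consider all semi-simplicial sets with a bounded
number of generators, discard the primes that divide an elementary
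divisor of one of the boundary maps, and lift cycles to the
localisation~$\Z_{(p)}$.

The proof below deals with one prime and one cycle at a time. It needs
no combinatorial models, no finiteness statement for such models, and no
structure theory of integral matrices. Moreover, it is effective:

\begin{thm}[large primes]\label{thm:large}
  Let $M$ be an oriented closed connected $n$-manifold, let
  $m := \wv M\Q$, and let $p > 2^{(n+1)\cdot m}$ be a prime. Then
  \[ \wv M{\F_p} \geq \wv M\Q.
  \]
  Equality holds if and only if some integral cycle with $m$~simplices
  represents a multiple~$d \cdot [M]_\Z$ with~$p \nmid d$.
\end{thm}

The divisibility condition cannot be absorbed into a threshold that
depends only on~$n$ and~$m$ (Example~\ref{exa:lens}). For small primes,
the argument leaves the following question unanswered:

\begin{question}[small primes]
  Can $\wv M{\F_p}$ ever be smaller than~$\wv M\Q$\;?
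\end{question}

\subsection{Lifting cycles}

Our only tool is Lemma~\ref{lem:lift}. We lift all $p$~multiples of an
$\F_p$-cycle coefficientwise to~$\Z$. If $p$ is large, then two of these
lifts have the same boundary, and their difference is an integral cycle.

Rescaling by means of the pigeonhole principle before lifting
from~$\F_p$ to~$\Z$ is a classical idea. It goes back to Dirichlet's
approximation theorem and underlies the rectification principle of Bilu,
Lev, and Ruzsa~\cite{blr}. The closest precedent for
Lemma~\ref{lem:lift} is due to Gaukstad, Nordal, and
Thaule~\cite[Sections~3 and~4]{gnt}, who prove such lifting results for
simplicial cocycles and cycles in the context of topological data
analysis. They find a multiple with small coefficients and then estimate
its (co)boundary. Adapted to singular chains, their method would serve our
purpose as well, with a different threshold. We count the possible
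boundaries directly, which makes the search for small coefficients
unnecessary. The contribution of this note is this form of the count and
the observation that it suffices for the comparison theorem.

\subsection*{Organisation of this article}

Section~\ref{sec:basics} fixes the notation. The lifting lemma and the
proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:large} are given in
Section~\ref{sec:comparison}. In Section~\ref{sec:complements}, which is
not needed for these proofs, we discuss lens spaces and recover the
extension of Theorem~\ref{thm:main} by Kionke and L\"oh.

\section{Weightless simplicial volumes}\label{sec:basics}

We write~$|c|$ for the number of singular simplices that have a non-zero
coefficient in a singular chain~$c$. Manifolds are assumed to be
non-empty.

Let $M$ be an oriented closed connected $n$-manifold and let $R$ be a
commutative unital ring. The only topological fact that we need is that
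$H_n(M;R)$ is a free $R$-module of rank~$1$, generated by the
image~$[M]_R$ of the integral fundamental
class~$[M]_\Z$~\cite[Theorem~3.26]{hatcher}. The \emph{$R$-fundamental
cycles} are the cycles representing~$[M]_R$. The \emph{degree} of an
integral $n$-cycle~$z$ is the integer~$\deg z$ given by
$[z] = \deg z \cdot [M]_\Z$.

If $\deg z$ is invertible in~$R$, then dividing the image of~$z$
in~$C_n(M;R)$ by~$\deg z$ produces an $R$-fundamental cycle. Thus:
\begin{equation}\label{eq:deg}
  \deg z \text{ is invertible in~$R$}
  \quad\Longrightarrow\quad
  \wv MR \leq |z|.
\end{equation}

\section{The comparison theorem}\label{sec:comparison}

\subsection{Counting boundaries}

We first show that, for large~$p$, an $\F_p$-cycle lifts to~$\Z$ up to a
non-zero factor and without using additional simplices.

\begin{lem}[lifting]\label{lem:lift}
  Let $X$ be a topological space, let $p$ be a prime, and let
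  $c \in C_n(X;\F_p)$ be a cycle with~$p > 2^{(n+1) \cdot |c|}$. Then
  there is a cycle~$z \in C_n(X;\Z)$ with~$|z| \leq |c|$ that reduces
  modulo~$p$ to~$u \cdot c$ for some~$u \in \F_p \setminus \{0\}$.
\end{lem}
\begin{proof}
  For~$t \in \F_p$, let $z_t$ be the integral chain with coefficients
  in~$\{0,\dots,p-1\}$ that reduces to~$t \cdot c$. It involves only
  simplices of~$c$. Since $c$ is a cycle, all coefficients
  of~$\partial z_t$ are multiples of~$p$.

  List the $(n-1)$-dimensional faces of the simplices of~$c$, with
  repetitions; this list has at most~$(n+1) \cdot |c|$ entries. If a
  face~$\tau$ occurs $k_\tau \geq 1$~times, then its coefficient
  in~$\partial z_t$ is a sum of $k_\tau$~numbers from~$\{0,\dots,p-1\}$,
  with signs that do not depend on~$t$. Hence, it lies in a fixed
  interval of length~$k_\tau \cdot (p-1)$, and such an interval contains
  at most~$k_\tau$ multiples of~$p$. The number of different
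  chains~$\partial z_t$ is therefore at most
  \[ \prod_\tau k_\tau \leq \prod_\tau 2^{k_\tau}
     \leq 2^{(n+1) \cdot |c|} < p.
  \]
  So there are~$s \neq t$ with~$\partial z_s = \partial z_t$, and we take
  $z := z_s - z_t$ and~$u := s-t$.
\end{proof}

\subsection{Comparison with rational coefficients}

It remains to apply the lemma to an optimal fundamental cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $n := \dim M$ and $m := \wv M\Q$. Clearing denominators in an
  optimal $\Q$-fundamental cycle gives an integral cycle with
  $m$~simplices and of degree~$d \neq 0$. We prove the claim for every
  prime~$p > 2^{(n+1) \cdot m}$ that does not divide~$d$.
  By~\eqref{eq:deg}, we have~$\wv M{\F_p} \leq m$.

  Let $c$ be an $\F_p$-fundamental cycle with~$|c| = \wv M{\F_p}$.
  As~$|c| \leq m$, Lemma~\ref{lem:lift} provides an integral cycle~$z$
  with~$|z| \leq |c|$ whose reduction represents~$u \cdot [M]_{\F_p}$ for
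  some~$u \neq 0$. Then $\deg z$ reduces to~$u$; in particular,
  $\deg z \neq 0$. Using~\eqref{eq:deg} with~$R = \Q$, we conclude that
  \[ m \leq |z| \leq |c| = \wv M{\F_p} \leq m.
     \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
  Suppose that $\wv M{\F_p} \leq m$. The second paragraph of the previous
  proof uses only this inequality and~$p > 2^{(n+1) \cdot m}$. It shows
  that $\wv M{\F_p} = m$ and yields an integral cycle~$z$ with~$|z| = m$
  and~$p \nmid \deg z$. This proves the claimed inequality and the
  necessity of the condition for equality. Sufficiency follows
  from~\eqref{eq:deg}.
\end{proof}

\begin{rem}[the threshold]
  We did not optimise the threshold. Gabber's determinant
  estimate~\cite[Lemma~1]{soule} bounds the order of the torsion in the
  cokernel of the boundary map on $m$~given $n$-simplices by~$(n+1)^m$.
  At the price of this additional input, one can replace
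  $2^{(n+1) \cdot m}$ by~$(n+1)^m$.
\end{rem}

\section{Complements}\label{sec:complements}

\subsection{Exceptional primes}

The following example, which combines arguments of
L\"oh~\cite[Example~2.7, proof of Theorem~2.9]{loeh}, shows that every
prime is exceptional for some manifold with~$n = 3$ and~$m = 1$.

\begin{exa}[lens spaces]\label{exa:lens}
  Let $p$ be a prime and let $L$ be the lens space~$L(p,1)$. The
  composition
  $\Delta^3 \longrightarrow \Delta^3/\partial\Delta^3 \cong S^3
  \longrightarrow L$ of the quotient map and the universal covering is a
  cycle of degree~$\pm p$. Hence, $\wv L\Q = 1$.

  Assume that $L$ has an $\F_p$-fundamental cycle with a single simplex.
  By Poincar\'e duality and the formula for the cap product, a non-zero
  class in~$H_2(L;\F_p) \cong \F_p$ is then represented by a
  cycle~$b \cdot \tau$, where $\tau$ is a singular $2$-simplex
  and~$b \neq 0$. This is impossible, because the coefficients
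  of~$\partial(b \cdot \tau)$ add up to~$b$. So $\wv L{\F_p} \geq 2$.
\end{exa}

\subsection{Boundaries and $p$-adic coefficients}

For manifolds with boundary, weightless simplicial volume is defined
through relative fundamental cycles. For~$R \in \{\Z_p, \Q_p\}$, the
\emph{$p$-adic simplicial volume}~$\|M,\partial M\|_R$ is the infimum
of~$\sum_j |a_j|_p$ over all relative $R$-fundamental
cycles~$\sum_j a_j \cdot \sigma_j$. Our argument also covers this setting;
the passage to $p$-adic coefficients below follows Kionke and L\"oh.

\begin{cor}[Kionke, L\"oh~{\cite[Theorem~1.1]{kl}}]
  If $M$ is an oriented compact connected manifold, then all but finitely
  many primes~$p$ satisfy
  \[ \wv{M,\partial M}{\F_p}
     = \|M,\partial M\|_{\Z_p}
     = \|M,\partial M\|_{\Q_p}
     = \wv{M,\partial M}\Q.
  \]
\end{cor}
\begin{proof}
  Let $n := \dim M$ and $m := \wv{M,\partial M}\Q$. The relative chain
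  modules are free on the singular simplices that do not lie
  in~$\partial M$, and $H_n(M,\partial M;R)$ is freely generated by the
  image of the integral fundamental class~\cite[Section~3.3]{hatcher}.
  Thus, the proofs of Lemma~\ref{lem:lift} and Theorem~\ref{thm:main}
  apply once all simplices and faces in~$\partial M$ are omitted. We
  obtain an integral relative cycle~$w$ with $|w| = m$ and of
  degree~$d \neq 0$, and we obtain $\wv{M,\partial M}{\F_p} = m$ for all
  primes~$p > 2^{(n+1) \cdot m}$ with~$p \nmid d$.

  Let $p$ be such a prime. The coefficients of~$w/d$ lie in~$\Z_p$, whence
  \[ \|M,\partial M\|_{\Q_p} \leq \|M,\partial M\|_{\Z_p} \leq m.
  \]
  Conversely, let $\sum_j a_j \cdot \sigma_j$ be a relative
  $\Q_p$-fundamental cycle. If some~$a_j$ is not in~$\Z_p$, then
  $\sum_j |a_j|_p \geq p > m$. Otherwise, this cycle is a relative
  $\Z_p$-fundamental cycle and reduces to a relative $\F_p$-fundamental
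  cycle. Then at least~$m$ of the~$a_j$ are units in~$\Z_p$, and again
  $\sum_j |a_j|_p \geq m$.
\end{proof}

\end{document}
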